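\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Short Proofs of the Bounds on Triple Crossing Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A triple crossing projection of a link is one in which exactly three strands pass through each crossing. Adams showed that such projections always exist and that the least number $c_3(L)$ of crossings in one is at most $c(L)-2$, with a short list of exceptions. We give a short proof by pushing every Seifert circle to its left. The proof also yields a stronger bound in terms of the number of Seifert circles. We then derive Adams's lower bound $\spn\langle L\rangle\le 8c_3(L)$ from a single dimension count.
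\end{abstract}
\maketitle

\section{Introduction}

Knots are ordinarily drawn with two strands at each crossing, and the crossing number $c(L)$ records how few such crossings suffice. One can ask instead for three strands, at three different heights, to run straight through every crossing. The result is called a \emph{triple crossing projection}, and $c_3(L)$ denotes the least number of crossings in such a projection of $L$. Adams \cite{Ad} proved that $c_3(L)$ is always defined, and bounded it from above and below. Our purpose is to simplify the proofs of these results. All projections are drawn on the oriented sphere $S^2$.

In Section 2, we prove the main theorem: every link has a triple crossing projection, and $c_3(L)\le c(L)-2$ apart from trivial links, 2-braid knots and the Hopf link, split unknotted components being ignored. For 2-braid knots and the Hopf link, $c_3(L)\le c(L)-1$. These statements follow from one observation. If the Seifert circles of a projection are all pushed to their left, they pass through each crossing exactly once.

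In Section 3, which is independent of Section 2, we prove that $\spn\langle L\rangle\le 8c_3(L)$ for knots and non-split links.

The folding operation that we use is due to Adams \cite{Ad}. To apply it, one needs disjoint circles covering the crossings, and to save two crossings, one needs at least two circles. Adams obtained the circles by carrying them through a sequence of Reidemeister moves, and produced a second circle by surgery on the first. The closest work to ours, and the simplest existence proof that we know, is that of Adams, Hoste and Palmer \cite[Sections 3 and 4]{AHP}. They use an orientation to mark two corners at each crossing, show that every region has an even number of marks, and join the marks in pairs. This gives no count of the circles. Our circles pass through the same marked corners, but they are given explicitly and can be counted. Neither the parity argument nor the surgery is then needed.

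The bound on the span was proved in \cite{Ad} and extended to $n$-crossings in \cite{ACF}. Both proofs first locate states of extreme degree and then estimate how many circles those states have. We avoid the first step by proving an inequality for every pair of states. It is a variant of the dual state lemma of Kauffman and Murasugi \cite{Kau,Mur}, and our linear algebra is in the spirit of Turaev's homological proof of that lemma \cite{Tur}.

\section{Constructing triple crossing projections}

Following \cite{Ad}, a \emph{crossing covering circle} for a projection is a simple closed curve that meets the projection only at double crossings, does so at least once, and passes through each of these crossings from one corner to the opposite corner. We first recall how Adams folds along such a circle, using the description in \cite{AHP}.

\begin{lemma}\label{fold}
Suppose that the $c$ crossings of an ordinary projection of $L$ all lie on $k$ disjoint crossing covering circles. Then $L$ has a triple crossing projection with $c-k$ crossings.
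\end{lemma}

\begin{proof}
Take one of the circles $C$ and a crossing $x$ on it. Delete short arcs through $x$ from both $C$ and the overstrand. On each side of the understrand there are now two loose ends, one from $C$ and one from the overstrand. Join them as in Figure \ref{fig}(a), and let what remains of $C$ run above everything it meets.

We have replaced a short overpass by a long one with the same endpoints. Both project to embedded arcs, so one can be isotoped to the other at a level above the rest of the link. Thus the link is unchanged. The crossing $x$ has disappeared, and the other crossings on $C$ have become triple. The projection has changed only near $C$, so we can treat the remaining circles in the same way.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\begin{scope}
\draw[thick] (1,-1)--(0.15,-0.15);
\draw[thick] (-0.15,0.15)--(-1,1);
\draw[thick] (-1,-1)--(1,1);
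\draw[dashed] (0,-1.2)--(0,1.2);
\node at (0.25,1.1) {$C$};
\end{scope}
\draw[->] (1.35,0)--(2.05,0);
\node at (1.7,-1.6) {(a)};
\begin{scope}[xshift=3.4cm]
\draw[thick] (1,-1)--(-1,1);
\draw[thick] (1,1) .. controls (0.3,0.3) and (0,0.3) .. (0,1.2);
\draw[thick] (-1,-1) .. controls (-0.3,-0.3) and (0,-0.3) .. (0,-1.2);
\end{scope}
\begin{scope}[xshift=8cm]
\draw[thick,->] (-1,-1)--(1,1);
\draw[thick,->] (1,-1)--(-1,1);
\draw[dashed,rounded corners=5pt] (-1.25,-0.8)--(-0.45,0)--(-1.25,0.8);
\draw[dashed,rounded corners=5pt] (0.75,-1.2)--(0,-0.45)--(0,0.45)--(0.75,1.2);
\node at (0,-1.6) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) Folding at the chosen crossing of $C$. (b) The Seifert circles near a crossing, pushed to their left.}
\label{fig}
\end{figure}

Now orient an ordinary projection $P$, and view each crossing with both strands pointing north. The \emph{Seifert circles} of $P$ are the disjoint simple closed curves obtained by smoothing every crossing so that the southwest edge continues to the northwest edge and the southeast edge continues to the northeast edge. The crossing then lies to the right of the western arc and to the left of the eastern arc.

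\begin{defn}
Let $\ell(P)$ be the number of Seifert circles with at least one crossing on their left, and $r(P)$ the number with at least one crossing on their right.
\end{defn}

\begin{thm}\label{seifert}
If $P$ is an oriented projection of $L$ with $c$ crossings, then $L$ has a triple crossing projection with $c-\max\{\ell(P),r(P)\}$ crossings.
\end{thm}

\begin{proof}
Draw a parallel copy of each edge of $P$ just to its left. At a crossing, the copies of the two western edges both lie in the west corner, and we join them there. The copies of the two eastern edges lie in the south and north corners, and we join them through the crossing. (See Figure \ref{fig}(b).)

The copies are joined exactly as the edges are in the Seifert circles. They therefore form disjoint simple closed curves, and the curve following a given Seifert circle passes through just those crossings that lie on its left. After discarding the curves that miss $P$, we have $\ell(P)$ disjoint crossing covering circles containing all the crossings. Lemma \ref{fold} gives a projection with $c-\ell(P)$ triple crossings. Reversing the orientation of every component interchanges $\ell(P)$ and $r(P)$.
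\end{proof}

The main theorem, which is \cite[Theorem 2.3]{Ad}, now follows.

\begin{thm}\label{main}
Every knot or link $L$ has a triple crossing projection. If $L$ is nontrivial, then $c_3(L)\le c(L)-1$. Moreover, $c_3(L)\le c(L)-2$ unless $L$ is a 2-braid knot or the Hopf link, possibly together with split unknotted components.
\end{thm}

\begin{proof}
Existence is contained in Theorem \ref{seifert}. Let $L$ be nontrivial, and let $P$ be a projection with $c=c(L)$ crossings. Since $P$ has a crossing, $\ell(P)\ge1$ and $r(P)\ge 1$ for every orientation, so $c_3(L)\le c-1$. We also get $c_3(L)\le c-2$, unless $\ell(P)=r(P)=1$ for every orientation.

Suppose this is the case, and fix an orientation. Then one Seifert circle has all the crossings on its left, and one has all the crossings on its right. These circles are distinct, since a simple closed curve separates its left side from its right. All the crossings therefore span the annulus between them, and $P$ is a closed 2-braid together with crossing-free circles.

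If $c$ is odd, this closed braid is a 2-braid knot. If $c$ is even, it has two components. Reverse one of them. The $c$ bigons between consecutive crossings then become Seifert circles, so $c\le \ell(P)+r(P)=2$. As $L$ is nontrivial, the closed braid is the Hopf link.
\end{proof}

The statement in \cite{Ad} names only the 2-braid knots as exceptions. The others that we have listed are unavoidable, so nothing has been lost. This is clear for trivial links, where $c=0$, and for the Hopf link with or without split unknots, where $c=2$ and $c_3\ge 1$. For the $(2,n)$-torus knot with split unknots, take any triple crossing projection and consider the connected piece containing the knot. If this piece has $t$ crossings, then by Jab\l onowski's argument \cite[proof of Theorem 1]{Jab} its link, suitably oriented, bounds a connected Seifert surface with first Betti number at most $t$. That link has signature $\pm(n-1)$, so $t\ge n-1\ge c(L)-1$.

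Theorem \ref{seifert} often saves many more than two crossings.

\begin{example}
Let $P$ be the closure of a braid with $b$ strings and $c$ crossings in which every generator appears. The Seifert circles are $b$ concentric circles, and $\ell(P)=b-1$. We recover the bound $c_3(L)\le c-b+1$ of \cite[Theorem 2.2]{Ad}.
\end{example}

\begin{corollary}
If $L$ is a nontrivial, non-split oriented link of braid index $b(L)$, then $c_3(L)\le c(L)-\lceil b(L)/2\rceil$.
\end{corollary}

\begin{proof}
In a minimal projection $P$, every Seifert circle has a crossing on at least one side, so $\ell(P)+r(P)$ is at least the number of Seifert circles. By Yamada's theorem \cite{Yam}, that number is at least $b(L)$. Now apply Theorem \ref{seifert}.
\end{proof}

\section{Triple crossing number and the span of the bracket}

The bracket polynomial \cite{Kau} of a triple crossing projection is computed after perturbing each triple crossing into three double crossings. Its \emph{span}, the highest exponent of $A$ minus the lowest, depends only on the link. Put $\delta=-A^2-A^{-2}$.

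Number the six ends at a triple crossing in cyclic order. There are five \emph{splits}, or ways of joining the ends by disjoint arcs. They are the two \emph{U-splits} and the three \emph{parallel splits}:
\[
12|34|56,\quad 23|45|61 \qquad\text{and}\qquad 16|25|34,\quad 12|36|45,\quad 14|23|56 .
\]
We need the following consequence of the skein relation in \cite[Theorem 3.1]{Ad}, and we include the computation.

\begin{lemma}\label{skein}
The bracket expands a triple crossing as the sum of its five splits, each multiplied by a power of $A$. The two U-splits have the same exponent, and the exponent of each parallel split differs from it by $\pm2$.
\end{lemma}

\begin{proof}
The three heights occur around the crossing in one of two cyclic orders, so after a rotation the crossing perturbs to the braid $\sigma_1\sigma_2\sigma_1$ or its mirror image. The bracket replaces $\sigma_i$ by $A+A^{-1}e_i$, where $e_i$ is the usual cap and cup on strings $i$ and $i+1$. Using $e_1^2=\delta e_1$ and $e_1e_2e_1=e_1$, we find
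\[
(A+A^{-1}e_1)(A+A^{-1}e_2)(A+A^{-1}e_1)=A^3+A(e_1+e_2)+A^{-1}(e_1e_2+e_2e_1).
\]
Here $e_1$ and $e_2$ are the U-splits, and $1$, $e_1e_2$ and $e_2e_1$ are the parallel splits. For the mirror image, replace $A$ by $A^{-1}$.
\end{proof}

Let $P$ be a connected triple crossing projection with $t\ge1$ crossings. A \emph{state} $s$ is a choice of split at each crossing. Write $|s|$ for the number of resulting circles and $w(s)$ for the sum of the exponents of the chosen splits, so that
\begin{equation}\label{statesum}
\langle P\rangle=\sum_s A^{w(s)}\delta^{|s|-1}.
\end{equation}
Given two states $s,s'$ and a crossing $x$, set
\[
j_x=\begin{cases}
2&\text{if the two splits at $x$ are equal,}\\
1&\text{if one is a U-split and the other is parallel,}\\
0&\text{otherwise.}
\end{cases}
\]
In these three cases the splits share three arcs, one arc and no arcs, respectively. Hence the two splits together connect the six ends at $x$ into exactly $j_x+1$ classes. By Lemma \ref{skein}, their exponents differ by at most $4-2j_x$. With $J=\sum_x j_x$, this gives
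\begin{equation}\label{weights}
w(s)-w(s')\le 4t-2J.
\end{equation}

\begin{lemma}\label{pair}
For any two states, $|s|+|s'|\le 2t+2+J$.
\end{lemma}

\begin{proof}
View $P$ as a connected graph with $t$ vertices and $3t$ edges, and consider labelings of its edges by $\mathbb{F}_2$. The labelings that are constant along each circle of $s$ form a vector space $V$ of dimension $|s|$. Define $V'$ in the same way from $s'$.

A split pairs off the ends at a crossing, so for a labeling in $V$ or $V'$, the six labels at each crossing sum to zero. Thus $V+V'$ lies in the cycle space of the graph, and
\[
\dim(V+V')\le 3t-t+1=2t+1.
\]
A labeling in $V\cap V'$ is constant on each of the $j_x+1$ classes of ends at $x$. Imposing $j_x$ further linear equations at each $x$ makes it constant around every crossing, and hence constant on the connected graph $P$. Therefore
\[
\dim(V\cap V')\le 1+J.
\]
The sum of the two left sides is $\dim V+\dim V'=|s|+|s'|$.
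\end{proof}

We can now prove \cite[Theorem 3.3]{Ad}.

\begin{thm}\label{span}
If $L$ is a knot or a non-split link, then $\spn\langle L\rangle\le 8c_3(L)$.
\end{thm}

\begin{proof}
Take a triple crossing projection $P$ of $L$ with $t=c_3(L)$ crossings. It is connected, and if $t=0$ there is nothing to prove. Otherwise, the highest power of $A$ in $\langle P\rangle$ appears in the term of \eqref{statesum} belonging to some state $s$, and the lowest appears in the term of some state $s'$. By \eqref{weights} and Lemma \ref{pair},
\begin{align*}
\spn\langle L\rangle&\le w(s)-w(s')+2(|s|+|s'|)-4\\
&\le (4t-2J)+2(2t+2+J)-4=8t.\qedhere
\end{align*}
\end{proof}

A non-split alternating link satisfies $\spn\langle L\rangle=4c(L)$ by \cite{Kau,Mur,Th}. For such links we therefore recover Adams's bound $c_3(L)\ge c(L)/2$.

\end{document}
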